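\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\bN}{{\boldsymbol{N}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\DeclareMathOperator{\dep}{dep}

\title[Sharp Inequalities for Coefficients of Interpolated MZVs]
{Sharp Inequalities for Coefficients of Interpolated Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto proved that the coefficients of the interpolated multiple zeta value
$\zeta^t(\bk)=\sum_{d=1}^rS_d(\bk)t^{r-d}$ satisfy $S_d(\bk)/S_{d+1}(\bk)\ge1$.
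We determine the optimal lower bound for this ratio for every $d$ and every
value of the last entry $k_r$. The bound is at least $k_r-1$, and for fixed $d$
it grows exponentially in $k_r$. It follows that the zeros of $\zeta^t(\bk)$
lie in the disk $|t|\le1/(k_r-1)$, and this radius is optimal.
We also extend Yamamoto's inequality to arbitrary sets of indices of given
weight and depth, and deduce a Sperner theorem for multiple zeta values.
\end{abstract}

\maketitle

\section{Introduction}
Let $\bk=(k_1,\ldots,k_r)$ be a tuple of real numbers such that
$k_j\ge1$ for $j<r$ and $k_r\ge2$. When the entries are integers, $\bk$ is called
an admissible index, of weight $k_1+\dots+k_r$ and depth $\dep(\bk)=r$.
Write $\bk'\preceq\bk$ if $\bk'$ arises from $\bk$ by adding up
blocks of consecutive entries. The interpolated multiple zeta value
of $\bk$ is the polynomial
\[\zeta^t(\bk)=\sum_{d=1}^rS_d(\bk)t^{r-d},\]
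whose coefficients are
\[S_d(\bk)\coloneqq\sum_{\substack{\bk'\preceq\bk\\ \dep(\bk')=d}}\zeta(\bk')
=\sum_{\substack{0<n_1\le\dots\le n_r\\ \#\{n_1,\ldots,n_r\}=d}}
\frac1{n_1^{k_1}\cdots n_r^{k_r}}.\]
Yamamoto \cite[Theorem 1.1]{Y2} showed that $S_d(\bk)\ge S_{d+1}(\bk)$,
with equality only for $\bk=(\{1\}^{r-1},2)$, where the statement becomes
the sum formula \cite{G}.

Our main theorem gives the best constant in this inequality as a function of
$d$ and $k_r$. For an integer $d\ge1$ and a real number $k\ge2$, put
\[R_d(k)\coloneqq\sum_{1=v_1<v_2<\dots<v_d}
\frac1{(v_2-1)\cdots(v_d-1)\,v_d^{k-1}},\qquad
C_d(k)\coloneqq\frac{R_d(k)}{R_{d+1}(k)}.\]
In particular $R_1(k)=1$.

\begin{thm}\label{thm:main}
For $1\le d<r$, we have
\begin{equation}\label{eq:main}
S_d(\bk)\ge C_d(k_r)\,S_{d+1}(\bk),
\end{equation}
and the inequality is strict unless $\bk=(\{1\}^{r-1},2)$.
The constant is optimal for every $d\ge1$ and every real $k\ge2$, since
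\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\frac{S_d(\{1\}^{r-1},k)}{S_{d+1}(\{1\}^{r-1},k)}=C_d(k).
\end{equation}
It satisfies
\begin{equation}\label{eq:C bounds}
k-1\le C_d(k)\le(k-1)\Bigl(1+\frac1d\Bigr)^{k-2}.
\end{equation}
\end{thm}

Thus $C_d(2)=1$, whereas $C_d(3)=2.81\ldots$, $2.32\ldots$, $2.16\ldots$
for $d=1,2,3$. For fixed $d$, the first terms of $R_d(k)$ and $R_{d+1}(k)$ give
$C_d(k)\sim d(1+1/d)^{k-1}$ as $k\to\infty$.
The theorem sharpens both corollaries of \cite{Y2}, which concern the unit disk
and the point $t=-1$.

\begin{cor}\label{cor:roots}
Suppose that $\bk\ne(\{1\}^{r-1},2)$. Then every root $\alpha$ of $\zeta^t(\bk)$ satisfies
\[|\alpha|<\frac1{k_r-1}.\]
In particular, $(-1)^{r-1}\zeta^t(\bk)>0$ for all real $t\le-1/(k_r-1)$.
For no value of $k_r$ can the radius be replaced by a smaller one
independent of $r$.
\end{cor}
\begin{proof}
By the Enestr\"om--Kakeya theorem \cite{K}, the roots have modulus at most
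$\max_dS_{d+1}(\bk)/S_d(\bk)$, which is less than $1/(k_r-1)$
by Theorem \ref{thm:main}. For $\bk=(\{1\}^{r-1},k)$, a termwise comparison and
\eqref{eq:C bounds} give
\[S_r(\bk)\ge R_{r+1}(k)\ge(k-1)^{-r}(r+1)^{2-k},\]
while $S_1(\bk)\le\zeta(2)$. The moduli of the $r-1$ roots have product
$S_r(\bk)/S_1(\bk)$, so the largest is at least $1/(k-1)-o(1)$ as $r\to\infty$.
(For $k=2$, increase $k_1$ slightly and use the continuity of the roots.)
\end{proof}

Our second theorem strengthens Yamamoto's inequality in another direction,
and has content already when the last entry is $2$.
For a set $\cF$ of admissible indices, put $\zeta(\cF)\coloneqq\sum_{\bk\in\cF}\zeta(\bk)$.
The \emph{shadow} $\partial\cF$ is the set of indices obtained from a member
of $\cF$ by adding up two adjacent entries. Each such index is counted once.

\begin{thm}\label{thm:shadow}
Let $d\ge1$ and $k\ge2$ be integers. Let $\cF$ be any nonempty set of admissible
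indices of weight $w$ and depth $d+1$ whose last entries are at least $k$. Then
\[\zeta(\partial\cF)\ge(k-1)\,\zeta(\cF).\]
Equality occurs exactly when $k=2$ and $\cF$ consists of all admissible indices
of weight $w$ and depth $d+1$.
\end{thm}

For an admissible index $\bk$, Yamamoto's theorem is the case $k=2$ and
$\cF=\{\bk'\preceq\bk\mid\dep(\bk')=d+1\}$.
By \eqref{eq:limit} and \eqref{eq:C bounds}, the factor $k-1$ is the best one
depending on $k$ alone. Sperner's argument \cite{S} now gives an extremal
characterization of the sum formula.

\begin{cor}\label{cor:Sperner}
Let $\cA$ be a set of admissible indices of weight $w$, no two of which are
comparable under $\preceq$. Then
\[\zeta(\cA)\le\zeta(w).\]
Equality occurs exactly when $\cA$ is the set of all admissible indices of
weight $w$ and depth $d$, for some $1\le d<w$.
\end{cor}
\begin{proof}
We may assume that $\cA$ has a member of depth at least $2$. Let $\cF$ be the
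set of its members of maximal depth. Then $\partial\cF$ is disjoint from $\cA$,
and the members of $(\cA\setminus\cF)\cup\partial\cF$ are again pairwise
incomparable. By Theorem \ref{thm:shadow}, passing to this set does not decrease
the sum. After finitely many steps we reach $\{(w)\}$.
If $\zeta(\cA)=\zeta(w)$, then equality holds at the first step. Hence $\cF$
contains all admissible indices of its weight and depth, which forces $\cA=\cF$.
The converse is the sum formula.
\end{proof}

Both theorems rest on an exact identity between the sums of depths $d$ and $d+1$
(\S2). Rearranging its remainder term proves Theorem \ref{thm:shadow} (\S3).
For Theorem \ref{thm:main} we have to use the size of the remainder as well as
its sign. We derive a differential inequality from a random model (\S4),
estimate a function of one variable (\S5), and then combine the two (\S6).

The polynomials $\zeta^t(\bk)$ go back to \cite{Y1}, and the work closest to ours is
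\cite{Y2}. The identity of \S2 is a weighted, termwise version of the partial
fraction computation with which Hoffman and Ohno proved the cyclic sum formula
\cite[\S3]{HO}; the factor $1/(m_r-m_0)$ below is theirs.
In \S4 we borrow from \cite[\S2]{Y2} the idea of realizing the differences
$n_{j+1}-n_j$ as geometric variables attached to the points of an iterated integral.
For other probabilistic approaches to multiple zeta values, see \cite{DPT,Ku}.

Two questions remain open. The optimality in Theorem \ref{thm:main} allows $r$
to vary, and for $k_r>2$ we do not determine the best constant when $r$ is fixed too.
Also, it is conjectured in \cite{Y2} that, for admissible $\bk$, the difference
$S_d(\bk)-S_{d+1}(\bk)$ is a combination of multiple zeta values with nonnegative
integer coefficients. We write this difference as an explicit series with
nonnegative terms (Remark \ref{rem:Yamamoto}), but we do not settle the conjecture.

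\section{An identity between adjacent depths}
From now on we fix integers $1\le d<r$ and a real number $a\ge0$, and put
\[\theta\coloneqq\frac a{1+a},\qquad
\gamma\coloneqq\frac{R_{d+1}(a+2)}{R_d(a+2)}.\]
Let $\cN$ be the set of weakly increasing $r$-tuples $\bn=(n_1,\ldots,n_r)$ of
positive integers, and $\cN_e$ the subset of those with exactly $e$ distinct
entries. For a bounded function $f$ on $\cN$, define
\[S_e[f]\coloneqq\sum_{\bn\in\cN_e}\mu(\bn)f(\bn),\qquad
\mu(\bn)\coloneqq\frac1{n_1\cdots n_{r-1}n_r^{2+a}}.\]
Then $S_e[f]=S_e(\bk)$ for the choice
\begin{equation}\label{eq:choice}
a=k_r-2,\qquad f(\bn)=n_1^{1-k_1}\cdots n_{r-1}^{1-k_{r-1}}.
\end{equation}
This $f$ is \emph{decreasing}, by which we mean that $f(\bn)\ge f(\bn')$
whenever $\bn\le\bn'$ componentwise.

Let $\cM$ be the set of weakly increasing $(r+1)$-tuples $\bm=(m_0,\ldots,m_r)$
of positive integers with exactly $d+1$ distinct entries. We set
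\begin{align*}
\tau(\bm)&\coloneqq\frac1{m_1\cdots m_{r-1}m_r^{1+a}(m_r-m_0)},\\
G[f]&\coloneqq\sum_{\bm\in\cM}\tau(\bm)
\bigl(f(m_0,\ldots,m_{r-1})-f(m_1,\ldots,m_r)\bigr),\\
g(m,n)&\coloneqq1-\sum_{l>n}\frac{mn}{l(l-m)}
\Bigl(1-\Bigl(\frac nl\Bigr)^a\Bigr)\qquad(1\le m\le n).
\end{align*}
If $f$ is decreasing, every term of $G[f]$ is nonnegative.

\begin{prop}\label{prop:identity}
For every bounded $f$, the series $G[f]$ converges absolutely, and
\begin{equation}\label{eq:identity}
S_{d+1}[f]=\sum_{\bn\in\cN_d}\mu(\bn)g(n_1,n_r)f(\bn)-G[f].
\end{equation}
\end{prop}
\begin{proof}
Since $d<r$, each $\bm\in\cM$ has an entry $m_i$ with $0<i<r$ that equals one
of its neighbors. Bound the factor $1/m_i$ by $1/m_0$ and sum over the other
entries. With $H_n=\sum_{j\le n}1/j$, we get
\[\sum_{\bm\in\cM}\tau(\bm)
\le2r\sum_{n\ge2}\frac{H_n^{r-2}}{n^{1+a}}\sum_{0<m<n}\frac1{m(n-m)}
\le4r\sum_{n\ge2}\frac{H_n^{r-1}}{n^{2+a}}<\infty.\]

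We compute the coefficient of $f(\bn)$ in $G[f]$, writing $m=n_1$ and $n=n_r$.
Only $\bn\in\cN_d\cup\cN_{d+1}$ can occur. For $\bn\in\cN_{d+1}$ the coefficient is
\[\tau(\bn,n)-\tau(m,\bn)
=\mu(\bn)\Bigl(\frac m{n-m}-\frac n{n-m}\Bigr)=-\mu(\bn).\]
For $\bn\in\cN_d$ it is the difference of
\begin{equation}\label{eq:append}
\sum_{l>n}\tau(\bn,l)=\mu(\bn)\sum_{l>n}\frac{mn}{l(l-m)}\Bigl(\frac nl\Bigr)^a
\end{equation}
and
\[\sum_{0<j<m}\tau(j,\bn)=\mu(\bn)\sum_{0<j<m}\frac n{n-j}
=\mu(\bn)\biggl(\sum_{l>n}\frac{mn}{l(l-m)}-1\biggr),\]
where the last step uses $\frac m{l(l-m)}=\frac1{l-m}-\frac1l$.
This difference is $\mu(\bn)g(m,n)$.
\end{proof}

\begin{rem}\label{rem:Yamamoto}
For $a=0$ we have $g=1$. Taking $f(\bn)=n_r\prod_{j=1}^rn_j^{1-k_j}$, we find
\[S_d(\bk)-S_{d+1}(\bk)=\sum_{\bm\in\cM}
\frac{f(m_0,\ldots,m_{r-1})-f(m_1,\ldots,m_r)}{m_1\cdots m_r(m_r-m_0)}.\]
All terms are nonnegative. If $\bk\ne(\{1\}^{r-1},2)$, then $f$ is strictly decreasing in
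some $n_j$, and the terms with $m_{j-1}<m_j$ are positive.
This recovers \cite[Theorem 1.1]{Y2}.
\end{rem}

Next we estimate $g$ and $\gamma$.

\begin{lem}\label{lem:g}
We have $g(m,n)\le1-m\theta$, with strict inequality if $a>0$. Moreover,
\begin{equation}\label{eq:gamma}
1-\theta\Bigl(1+\log\Bigl(1+\frac1d\Bigr)\Bigr)
\le\frac{(1+1/d)^{-a}}{1+a}\le\gamma\le\frac1{1+a}.
\end{equation}
\end{lem}
\begin{proof}
Since $\sum_{l>n}\frac n{l(l-1)}=1$, we have
\begin{equation}\label{eq:g1}
g(1,n)=\sum_{l>n}\frac{n^{1+a}}{(l-1)l^{1+a}}
=\int_n^\infty\frac n{u^2}\Bigl(\frac n{\lceil u\rceil}\Bigr)^a\,du.
\end{equation}
From $u\le\lceil u\rceil\le u(1+1/n)$ we obtain
\[\frac{(1+1/n)^{-a}}{1+a}\le g(1,n)\le\frac1{1+a}=1-\theta,\]
and the upper bound is strict if $a>0$. A termwise comparison gives
$1-g(m,n)\ge m(1-g(1,n))$, which proves the first assertion.

Summing over $v_{d+1}$ in the definition of $R_{d+1}$ gives
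\begin{equation}\label{eq:R step}
R_{d+1}(a+2)=\sum_{1=v_1<\dots<v_d}
\frac{g(1,v_d)}{(v_2-1)\cdots(v_d-1)\,v_d^{1+a}}.
\end{equation}
So all these series converge, by induction on $d$, and $\gamma$ is a weighted
mean of values $g(1,n)$ with $n\ge d$. This proves the last two inequalities in
\eqref{eq:gamma}. The first follows from $e^{-x}\ge1-x$.
\end{proof}

\section{Shadows of sets of indices}
In this section we apply \eqref{eq:identity} to a function that need not be
decreasing. The terms of $G[f]$ may then have both signs, but they can be regrouped
into nonnegative ones.

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
Put $a=k-2$ and $r=w-k+1$, so that $d<r$. The indices of weight $w$ with last entry
at least $k$ are those $\preceq(\{1\}^{r-1},k)$. We identify them with the words of
length $r-1$ in the letters $0$ and $1$: the $j$-th letter is $1$ if the $j$-th
comma is kept. Likewise, the \emph{pattern} of a weakly increasing tuple is the word
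having a $1$ for each strict step and a $0$ for each equality.
The multiple zeta value of a word is the sum of $\mu(\bn)$ over all $\bn$ with
that pattern.

Let $\chi$ be the indicator function of $\cF\cup\partial\cF$, and let $f(\bn)$ be
the value of $\chi$ at the pattern of $\bn$. Then $S_{d+1}[f]=\zeta(\cF)$ and
$S_d[f]=\zeta(\partial\cF)$. Proposition \ref{prop:identity} and Lemma \ref{lem:g} give
\begin{equation}\label{eq:shadow}
\zeta(\cF)\le\frac{\zeta(\partial\cF)}{k-1}-G[f],
\end{equation}
with equality precisely when $k=2$.

For a word $u$ of length $r$ with $d$ ones, let $T(u)$ be the sum of $\tau(\bm)$
over all $\bm$ with pattern $u$, and let $u^{(i)}$ be $u$ with its $i$-th letter
deleted. Then
\[G[f]=\sum_uT(u)\bigl(\chi(u^{(r)})-\chi(u^{(1)})\bigr)
=\sum_{i=1}^{r-1}\sum_uT(u)\bigl(\chi(u^{(i+1)})-\chi(u^{(i)})\bigr).\]
A term vanishes if the $i$-th and $(i+1)$-st letters of $u$ agree. Pairing the
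remaining terms, we get
\begin{equation}\label{eq:edges}
G[f]=\sum_{A,B}\bigl(T(A01B)-T(A10B)\bigr)\bigl(\chi(A0B)-\chi(A1B)\bigr),
\end{equation}
where $A,B$ run over pairs of words such that $AB$ has length $r-2$ and
contains $d-1$ ones.

The second factor in \eqref{eq:edges} is nonnegative, because $A1B\in\cF$ implies
$A0B\in\partial\cF$. The first factor is positive. Indeed, let $A$ have length $i-1$.
A tuple with pattern $A01B$ has $m_{i-1}=m_i<m_{i+1}$, and raising $m_i$ to
$m_{i+1}$ is a bijection onto the tuples with pattern $A10B$.
As $0<i<r$, this strictly decreases $\tau$.

Hence $G[f]\ge0$, which proves the inequality. Moreover, $G[f]=0$ if and only if
$\chi(A0B)=\chi(A1B)$ for all $A,B$. The inclusion graph between the subsets of
$\{1,\ldots,r-1\}$ of sizes $d-1$ and $d$ is connected, and $\cF$ is nonempty.
So this condition says that $\cF$ contains every word with $d$ ones.
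Together with \eqref{eq:shadow}, this settles the case of equality.
\end{proof}

\section{A differential inequality}
In this section $d\ge2$, and $F\colon\cN\to[0,\infty)$ is a decreasing function
such that $F(\bn)=0$ whenever $n_1>1$.
For $y>0$ we write $b=1-e^{-y}$, and for $\bn\in\cN$ we write
$\bn^+=(n_2,\ldots,n_r,n_r)$. Consider the smooth functions
\begin{align*}
\phi(y)&\coloneqq\frac{(d-1)!}{y^{d-1}}\sum_{\bn\in\cN_d}
\frac{b^{n_r-1}}{n_1\cdots n_r}F(\bn),\\
\phi^+(y)&\coloneqq\frac{(d-1)!}{y^{d-1}}\sum_{\bn\in\cN_d}
\frac{b^{n_r-1}}{n_1\cdots n_r}F(\bn^+).
\end{align*}
Since $\bn\le\bn^+$, we have $0\le\phi^+\le\phi$, and only tuples with $n_1=1$
contribute to either sum. Our aim is the following.

\begin{prop}\label{prop:diff}
The function $\phi$ is bounded, and $\phi'\le\frac12(\phi-\phi^+)$.
\end{prop}

We first express $\phi$ and $\phi^+$ as expectations. Let $\Pi$ be a Poisson process
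of intensity $1$ on $(0,\infty)$, and let $V_i,W_i$ ($1\le i<d$) be uniform
variables on $(0,1)$, all independent.

\begin{defn}\label{def:N}
For $y>0$ and $1\le i<d$, put
\[t_i\coloneqq1-e^{-yV_i},\qquad s_i\coloneqq\log\frac b{t_i},\qquad
\delta_i\coloneqq\Bigl\lceil\frac{\log W_i}{\log t_i}\Bigr\rceil.\]
Give the point $s_i>0$ the mark $\delta_i\ge1$, and give each point of $\Pi$ the mark $0$.
These points are almost surely distinct. Rank them $1,2,\ldots$ in increasing
order, and let $c_i$ be the rank of $s_i$. Define $\bN\in\cN$ by
\[N_j\coloneqq1+\sum_{i:\,c_i>r-j}\delta_i\qquad(1\le j\le r).\]
\end{defn}

\begin{lem}\label{lem:law}
We have $\phi(y)=\mathbb E\,F(\bN)$ and $\phi^+(y)=\mathbb E\,F(\bN^+)$.
\end{lem}
\begin{proof}
If $N_1=1$, then all $c_i$ are less than $r$, and so $\bN\in\cN_d$.
It therefore suffices to compute $\mathbb P(\bN=\bn)$ for $\bn\in\cN_d$ with $n_1=1$.
This event means that the point of rank $r-j$ has mark $n_{j+1}-n_j$ for
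$1\le j<r$. Call its position $\sigma_j$, and put $\sigma_r=0$.

With $t=be^{-s}$, the variable $s_i$ has density $t/(y(1-t))$ at $s>0$.
Given $s_i=s$, its mark equals $h\ge1$ with probability $(1-t)t^{h-1}$.
So the joint density of $(s_i,\delta_i)$ is $b^he^{-hs}/y$.
The density for $\Pi\cap(0,\sigma_1]$ to consist of prescribed points is
$e^{-\sigma_1}$, and the $s_i$ can be ordered in $(d-1)!$ ways. Since
\[\sigma_1+\sum_{j=1}^{r-1}(n_{j+1}-n_j)\sigma_j
=\sum_{j=1}^{r-1}n_{j+1}(\sigma_j-\sigma_{j+1}),\]
we conclude that
\begin{align*}
\mathbb P(\bN=\bn)
&=\frac{(d-1)!}{y^{d-1}}\,b^{n_r-1}\int_{\sigma_1>\dots>\sigma_{r-1}>0}
\prod_{j=1}^{r-1}e^{-n_{j+1}(\sigma_j-\sigma_{j+1})}\,d\sigma_j\\
&=\frac{(d-1)!}{y^{d-1}}\,\frac{b^{n_r-1}}{n_2\cdots n_r}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Lemma \ref{lem:law} gives $\phi\le F(1,\ldots,1)$.
Now let $y$ increase while $V_i,W_i$ stay fixed. The marks $\delta_i$ do not decrease,
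the relative order of the $s_i$ does not change, and
\begin{equation}\label{eq:speed}
\frac{\partial s_i}{\partial y}=\frac1{e^y-1}-\frac{V_i}{e^{yV_i}-1}
\ge\frac1{e^y-1}-\frac1y\ge-\frac12.
\end{equation}
Given $\varepsilon>0$, let $J$ be the number of points of $\Pi$ in $(0,\varepsilon/2]$, and put
\[\widetilde\Pi\coloneqq\{s-\varepsilon/2\mid s\in\Pi,\ s>\varepsilon/2\}.\]
This is again a Poisson process of intensity $1$. Apply Definition \ref{def:N}
with $y+\varepsilon$, with $\widetilde\Pi$, and with the same $V_i,W_i$, and denote
the results by a tilde. Then $\widetilde\bN$ is independent of $J$.

By \eqref{eq:speed} we have $\tilde s_i\ge s_i-\varepsilon/2$, and hence
$\tilde c_i\ge c_i-J$. Also $\tilde\delta_i\ge\delta_i$. It follows that
$\bN\le\widetilde\bN$ if $J=0$, and $\bN\le\widetilde\bN^+$ if $J=1$.
As $F$ is decreasing and nonnegative, Lemma \ref{lem:law} yields
\[\phi(y)\ge e^{-\varepsilon/2}
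\Bigl(\phi(y+\varepsilon)+\frac\varepsilon2\,\phi^+(y+\varepsilon)\Bigr).\]
The two sides agree at $\varepsilon=0$, and comparing their derivatives there
proves the claim.
\end{proof}

\section{An estimate in one variable}
In this section $d\ge2$ and $a>0$. Keeping the notation $b=1-e^{-y}$, we put
$\ell(y)\coloneqq-\log b$ and
\[p(y)\coloneqq\frac{e^{-y}\ell(y)^a}{\Gamma(1+a)},\qquad
P(y)\coloneqq\int_y^\infty p(u)\,du,\qquad
q(y)\coloneqq\frac{y^{d-1}}{(d-1)!}P(y).\]
These functions are chosen so that, for all integers $n\ge1$,
\begin{equation}\label{eq:moments}
\int_0^\infty b^{n-1}p(y)\,dy=\frac1{n^{1+a}},\qquad
\int_0^\infty b^{n-1}P(y)\,dy=\frac{g(1,n)}{n^{1+a}}.
\end{equation}
The first formula is the gamma integral in the variable $\ell$. The second follows
from the first by Fubini's theorem, the expansion
$\int_0^y(1-e^{-u})^{n-1}du=\sum_{l\ge n}b^l/l$, and \eqref{eq:g1}.
The function to be estimated is
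\[\Omega(y)\coloneqq\int_y^\infty\frac{u^{d-1}}{(d-1)!}
\bigl(P(u)-\gamma p(u)\bigr)\,du.\]

\begin{prop}\label{prop:Omega}
We have $\Omega(0)=0$, and $0\le\Omega(y)\le\frac34\theta\,q(y)$ for all $y>0$.
\end{prop}

For the proof we study $\lambda\coloneqq p/P$ and $L(y)\coloneqq y\lambda(y)$.
Put $\kappa\coloneqq1+\frac23a$.

\begin{lem}\label{lem:hazard}
The function $\lambda$ is nonincreasing, $\lambda\ge1+a$, and $L'\ge\kappa$.
\end{lem}
\begin{proof}
The function $\ell(y)=\sum_{n\ge1}e^{-ny}/n$ is log-convex, and hence so is $p$.
Thus $1/\lambda(y)=\int_0^\infty p(y+u)/p(y)\,du$ is nondecreasing.

Put $\eta\coloneqq-\ell'/\ell=(1-b)/(b\ell)$, so that $-p'/p=1+a\eta$ and
$\eta'=\eta(\eta-1/b)$. Write $s=\sqrt b$. The inequality
$-\log x\le(1-x)/\sqrt x$ for $0<x<1$, applied to $x=b$ and $x=1-b$, gives
\[\eta\ge\frac1s,\qquad y\le\frac{s^2}{\sqrt{1-s^2}}.\]
In particular $-p'\ge(1+a)p$, and integration gives $\lambda\ge1+a$. Furthermore,
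$y(1/b-\eta)\le y(1-s)/s^2\le\sqrt{(1-s)/(1+s)}$, so that
\[(y\eta)'=\eta\Bigl(1-y\Bigl(\frac1b-\eta\Bigr)\Bigr)
\ge\frac1s\biggl(1-\sqrt{\frac{1-s}{1+s}}\biggr)
=\frac2{1+s+\sqrt{1-s^2}}\ge\frac23.\]
Therefore $M(y)\coloneqq-yp'(y)/p(y)$ satisfies $M'\ge\kappa$. For $v\ge1$ we get
\[\frac\partial{\partial y}\log\frac{p(yv)}{p(y)}
=-\frac{M(yv)-M(y)}y\le-\kappa(v-1).\]
We differentiate $1/L(y)=\int_1^\infty p(yv)/p(y)\,dv$ under the integral sign,
as we may since $p$ and $p'$ decay exponentially. This gives
\[\frac{L'(y)}{L(y)^2}\ge\kappa\int_1^\infty(v-1)\frac{p(yv)}{p(y)}\,dv
=\frac\kappa{y^2p(y)}\int_0^\infty\!\!\int_0^\infty p(y+u_1+u_2)\,du_1\,du_2.\]
By log-convexity, $p(y+u_1+u_2)p(y)\ge p(y+u_1)p(y+u_2)$. So the right-hand side is
at least $\kappa P(y)^2/(yp(y))^2=\kappa/L(y)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Omega}]
Since $y=-\log(1-b)$, we have the standard expansion
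\[\frac{y^{d-1}}{(d-1)!}=\sum_{1=v_1<\dots<v_d}
\frac{b^{v_d-1}}{(v_2-1)\cdots(v_d-1)}.\]
Hence \eqref{eq:moments} and \eqref{eq:R step} give
$\Omega(0)=R_{d+1}(a+2)-\gamma R_d(a+2)=0$.
By Lemma \ref{lem:hazard}, the derivative $\Omega'=q\,(\gamma\lambda-1)$ can change
sign only from positive to negative. As $\Omega$ vanishes at $0$ and at infinity,
$\Omega\ge0$.

Put $K\coloneqq\Omega/q$. We claim that
\begin{equation}\label{eq:K}
K(y)\le\frac1\kappa-\gamma\qquad(y>0).
\end{equation}
Note that $1/\kappa-\gamma>1/(1+a)-\gamma\ge0$ by \eqref{eq:gamma}.
We first look at the two ends. From $\Omega(0)=0$ and $P(0)=1$ we get
\[\Omega(y)\le\gamma\int_0^y\frac{u^{d-1}}{(d-1)!}p(u)\,du
\le\gamma\frac{y^{d-1}}{(d-1)!}\bigl(1-P(y)\bigr),\]
so $K(y)\to0$ as $y\to0$. From $-P'/P=\lambda\ge1+a$ we get
\[K(y)\le\bigl(1-\gamma(1+a)\bigr)\int_0^\infty
\Bigl(1+\frac uy\Bigr)^{d-1}e^{-(1+a)u}\,du,\]
so $\limsup_{y\to\infty}K(y)\le1/(1+a)-\gamma$.

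If \eqref{eq:K} failed, $K$ would thus attain a maximum greater than
$1/\kappa-\gamma$ at some $y_0>0$. Since $q'/q=(d-1)/y-\lambda$, we have
\[yK'=(\gamma+K)L-y-(d-1)K.\]
Differentiate this and use $K'(y_0)=0$. By Lemma \ref{lem:hazard},
\[y_0K''(y_0)=\bigl(\gamma+K(y_0)\bigr)L'(y_0)-1>0,\]
which is impossible at a maximum. This proves \eqref{eq:K}.

Finally, $1/\kappa\le1-\frac23\theta$. Since $d\ge2$ and $\log\frac32<\frac5{12}$,
the bound \eqref{eq:gamma} gives
\begin{equation}\label{eq:gamma2}
1-\gamma\le\tfrac{17}{12}\theta.
\end{equation}
Therefore $K\le\frac{17}{12}\theta-\frac23\theta=\frac34\theta$.
\end{proof}

\section{The optimal constant}
We now prove \eqref{eq:main} for an arbitrary decreasing weight.

\begin{prop}\label{prop:final}
Let $a>0$, and let $f\colon\cN\to[0,\infty)$ be decreasing. Then
\[S_{d+1}[f]\le\gamma S_d[f]-\frac\theta{48}Y,\qquad\text{where}\quad
Y\coloneqq\sum_{\bn\in\cN_d,\ n_1\ge2}\mu(\bn)f(\bn).\]
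\end{prop}
\begin{proof}
Let $\cN_d^1\coloneqq\{\bn\in\cN_d\mid n_1=1\}$ and
\[X\coloneqq\sum_{\bn\in\cN_d^1}\mu(\bn)\bigl(g(1,n_r)-\gamma\bigr)f(\bn).\]
For $n_1\ge2$, Lemma \ref{lem:g} gives $g(n_1,n_r)\le1-2\theta$.
Hence Proposition \ref{prop:identity} implies
\begin{equation}\label{eq:split}
S_{d+1}[f]-\gamma S_d[f]\le X+(1-\gamma-2\theta)Y-G[f].
\end{equation}
If $d=1$, then $\cN_d^1=\{(1,\ldots,1)\}$ and $\gamma=g(1,1)$, so $X=0$.
The claim follows in this case, because $G[f]\ge0$ and
$1-\gamma-2\theta\le(\log2-1)\theta$ by \eqref{eq:gamma}.

Suppose that $d\ge2$. Put $F(\bn)=f(\bn)$ if $n_1=1$, and $F(\bn)=0$ otherwise.
This function satisfies the assumptions of \S4.
By \eqref{eq:moments}, we have $X=-\int_0^\infty\phi\,\Omega'\,dy$.
We integrate by parts. The boundary terms vanish, since $\phi$ is bounded and
$\Omega$ tends to $0$ at both ends. Propositions \ref{prop:diff} and
\ref{prop:Omega}, followed by \eqref{eq:moments}, \eqref{eq:g1} and \eqref{eq:append}, give
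\begin{align*}
X=\int_0^\infty\phi'\,\Omega\,dy
&\le\frac{3\theta}8\int_0^\infty(\phi-\phi^+)\,q\,dy\\
&=\frac{3\theta}8\sum_{\bn\in\cN_d^1}\mu(\bn)g(1,n_r)\bigl(F(\bn)-F(\bn^+)\bigr)\\
&=\frac{3\theta}8\sum_{\bn\in\cN_d^1}\sum_{l>n_r}\tau(\bn,l)\bigl(F(\bn)-F(\bn^+)\bigr).
\end{align*}
For a pair $(\bn,l)$ in the last sum, put $\bn'\coloneqq(n_2,\ldots,n_r,l)$.
Then $\bn^+\le\bn'$, and so
\[F(\bn)-F(\bn^+)\le\bigl(f(\bn)-f(\bn')\bigr)+\bigl(f(\bn')-F(\bn')\bigr).\]
The terms $\tau(\bn,l)(f(\bn)-f(\bn'))$ form a subseries of $G[f]$, whose terms are
all nonnegative. The second bracket vanishes unless $n_2\ge2$. In that case it equals
$f(\bn')$, and $\bn'$ is a member of $\cN_d$ with first entry at least $2$.
It determines $(\bn,l)$, and since $l\ge3$,
\[\tau(\bn,l)=\frac l{l-1}\,\mu(\bn')\le\frac32\,\mu(\bn').\]
Thus $X\le\frac38\theta\bigl(G[f]+\frac32Y\bigr)$. Inserting this and
\eqref{eq:gamma2} into \eqref{eq:split}, we obtain
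\[S_{d+1}[f]-\gamma S_d[f]
\le\Bigl(\frac{3\theta}8-1\Bigr)G[f]+\Bigl(\frac9{16}+\frac{17}{12}-2\Bigr)\theta Y
\le-\frac\theta{48}Y.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $C_d(a+2)=1/\gamma$, the bounds \eqref{eq:C bounds} follow from \eqref{eq:gamma}.
If $k_r=2$, then $C_d(k_r)=1$, and Remark \ref{rem:Yamamoto} gives \eqref{eq:main}
with its case of equality. If $k_r>2$, we apply Proposition \ref{prop:final} to
\eqref{eq:choice}. Here $\theta Y>0$, so the inequality is strict.

It remains to prove \eqref{eq:limit}. Describe a tuple with $e$ distinct entries by
these entries $v_1<\dots<v_e$ and their multiplicities $h_1,\ldots,h_e\ge1$. Then
\[S_e(\{1\}^{r-1},k)=\sum_{0<v_1<\dots<v_e}\ \sum_{h_1+\dots+h_e=r}
v_1^{-h_1}\cdots v_e^{-h_e}\,v_e^{1-k}.\]
In the part with $v_1=1$, the only condition on $h_2,\ldots,h_e$ is that their sum
be less than $r$. Since $\sum_{h\ge1}v^{-h}=1/(v-1)$, this part increases to $R_e(k)$
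as $r\to\infty$. The part with $v_1\ge2$ tends to $0$, because its sum over all $r$
is $R_{e+1}(k)<\infty$. Hence $S_e(\{1\}^{r-1},k)\to R_e(k)$, and taking
$e=d$ and $e=d+1$ gives \eqref{eq:limit}.
\end{proof}

\end{document}
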